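# Microcanonical Determination of the Transition Point and the Flat Interface Tension: The Exact Plateau of the Two-Dimensional Potts Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The density of states of the $q$-state Potts model on an $L\times L$ torus is determined at the energies where two interfaces enclose a slab of the ordered phase. For sufficiently large $q$ we prove that it is a pure exponential in the energy, with an explicit amplitude and an exponentially small relative error. The order of this error is found exactly. It is caused by a ripple whose period is the latent heat of one lattice row. Consequently the microcanonical temperature at any one energy in this range gives the transition point with exponential accuracy, and the height of the plateau gives the partition function of one interface with the same accuracy. The empirical $1/L$ extrapolation of the interface tension follows, together with its coefficient. Combined with the known crystal shape, the result gives an estimator that needs no extrapolation. Curved interfaces are not treated.

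## 1. Introduction

A periodic system whose energy is held midway between the energies of two coexisting phases separates into two slabs. Moving an interface changes the energy at no cost in free energy, so the energy histogram has a flat valley whose depth measures the interface tension [1].

Tröster and Binder [2] built a microcanonical method on this fact and applied it to the two-dimensional Potts model with $q=30$ and $40\le L\le100$. The level of the flat part of the inverse temperature $\beta^{(L)}(e)$ located the transition. The barrier height, extrapolated linearly in $1/L$, gave the tension to within $0.4\%$. Both the flatness and the form of the extrapolation rest on numerical evidence and phenomenological arguments.

The purpose of this paper is to replace these by a theorem for large $q$. We compute the density of states at every energy of the plateau, including its amplitude, and determine the exact size of the remainder. The work is entirely analytic.

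## 2. Review of the Capillary Wave Route to the Interface Tension

The closest earlier result is due to Wiese [3]. He modelled the two interfaces of an Ising slab by Gaussian random lines with reduced tension $\sigma$ and stiffness $\kappa$, and found a plateau of height proportional to

$$\frac{\kappa}{2\pi L}\,e^{-2\sigma L}.\tag{1}$$

Billoire, Neuhaus and Berg [4] tested this picture in the Potts model. They observed the plateau at $q=20$, but could not decide whether their estimator had logarithmic corrections. Such corrections were later analysed phenomenologically in [5]. These arguments assume an effective interface Hamiltonian and do not control their errors.

The rigorous literature addresses other quantities. At large $q$ the two peaks of the histogram are under control [6], and their weights locate the transition with exponentially small error [7]. Borgs and Imbrie [8] obtained the weight of an interface in a long cylinder, including its power of $L$. Shlosman [9] proved the change from droplet to slab in the low-temperature Ising model. For all $q>4$, the discontinuity of the transition is proved in [10], and Brownian fluctuations of pinned interfaces in [11]. To our knowledge, none of this work gives the number of states at a prescribed energy in the valley.

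Our tools are the loop representation [12], Pirogov–Sinai theory for the Potts model [13] with complex parameters [14], and the decomposition of an interface into irreducible pieces [15]. The additional step is to invert the partition function along the self-dual circle, near which its zeros are known to lie [14, 16]. The plateau then appears as a residue.

## 3. Microcanonical Approach

Let $\mathcal H=\sum_{\langle xy\rangle}(1-\delta_{s_x,s_y})$ on the torus with $V=L^2$ sites, and let $g_L(E)$ count the configurations with $\mathcal H=E$. The transition is at $\beta_0=\ln(1+\sqrt q)$. Write $f$ for the free energy density there, $e_c$ and $e_v$ for the energy densities of the ordered and disordered phases, and $\Delta e=e_v-e_c$. These are known exactly [17]. Put $t=q^{-1/4}$.

In Section 6 we construct, by a convergent expansion, the reduced free energy $\varepsilon(k)$ per unit length of an interface whose height increment is weighted with wave number $k$. It does not depend on $L$. It is even, $2\pi$-periodic, real for real $k$, and analytic for $|\mathrm{Im}\,k|\le1$, where

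$$\varepsilon(k)=-\ln t-2t\cos k+O(t^2).\tag{2}$$

Its minimum $\sigma=\varepsilon(0)$ is the reduced order–disorder tension along a lattice axis, and $\kappa=1/\varepsilon''(0)$ is the stiffness. Define

$$z_L=\int_{-\pi}^{\pi}\frac{dk}{2\pi}e^{-L\varepsilon(k)},\qquad \bar\varepsilon=\int_{-\pi}^{\pi}\frac{dk}{2\pi}\varepsilon(k),\qquad \mu=2(\bar\varepsilon-\sigma)=4t+O(t^2).\tag{3}$$

**Theorem.** *Let $0<\eta<1/2$, and let $\mathcal I_L$ be the set of integers $E$ with $\frac12+\eta\le E/V\le\frac32-\eta$. Define $R_L(E)$ by*

$$g_L(E)=\frac{2q}{\Delta e}\,z_L^2\,e^{\beta_0(E-fV)}\,[1+R_L(E)].\tag{4}$$

*For every $q\ge q_0(\eta)$ there are constants $c_q,C_q>0$ such that, for all large $L$,*

$$c_q\,L\,e^{-\mu L}\le\max_{E\in\mathcal I_L}|R_L(E)|\le C_q\,L\,e^{-\mu L}.\tag{5}$$

As $q\to\infty$ we have $e_c\to0$ and $e_v\to2$, so the window corresponds to phase fractions between $1/4$ and $3/4$. This is the whole range in which two straight interfaces are shorter than the boundary of a square droplet.

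In the proof we first fix $\eta$, then take $t$ small, and finally take $L$ large. The letters $C,c$ denote absolute constants that may change from line to line. A subscript $q$ allows dependence on $q$ and $\eta$. A quantity is called *negligible* if it is $O_q(t^{2L}e^{-L})$. We set

$$\delta=\eta/400,\qquad m=\delta L,\qquad a=\frac{\ln(1/t)}{24m}\le1 .$$

## 4. The 2d Potts Model

Let $N=2V-E$ be the number of satisfied bonds, and let $Z=\sum_Eg_L(E)u^N$. Put $u=1+\sqrt q\,e^h$ and $u_0=e^{\beta_0}$, so that the self-dual circle is $\mathrm{Re}\,h=0$. The Fortuin–Kasteleyn expansion is $Z=\sum_\omega(u-1)^{|\omega|}q^{k(\omega)}$, where $\omega$ is a set of open bonds with $k(\omega)$ clusters.

The boundaries between clusters and dual clusters form non-crossing loops. These cover the $4V$ edges of the medial lattice and turn at every medial vertex [12]. Each medial edge is adjacent to one site and one dual site, and we orient it with the site on its right.

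The length $|\gamma|$ of a loop is half its number of edges. Two consecutive edges add up to a unit lattice vector, so $\gamma$ follows a nearest-neighbour walk of $|\gamma|$ steps. At most $4^n$ loops or paths of length $n$ start with a given edge. Let $\chi(\gamma)$ be $-1$, $+1$ or $0$ for clockwise, anticlockwise or non-contractible loops.

By Euler's formula there are $2k(\omega)+|\omega|-V-2s$ loops, where $s=1$ if a cluster winds in two independent directions and $s=0$ otherwise. Both turns at a medial vertex are left turns if its bond is open and right turns if it is closed. Hence $|\omega|-V=\sum_\gamma\chi(\gamma)$. Since $\sum_\gamma|\gamma|=2V$,

$$Z=q^Ve^{Vh}\sum_\omega q^{s}\prod_\gamma t^{|\gamma|-2}e^{\chi(\gamma)h}.\tag{6}$$

For a finite set $\Lambda$ of sites without holes, let $Z_-(\Lambda)$ be the sum of the product in (6) over loop coverings of the medial edges adjacent to $\Lambda$. Define $Z_+$ in the same way for dual sites. Up to explicit factors these are the free (disordered) and wired (ordered) partition functions.

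For a clockwise loop, let $P$ and $P^*$ be the enclosed sites and dual sites. Its *support* $S\subset P$ is the connected set of sites adjacent to its edges. Let $I=P\setminus S$, and let $d$ be the $\ell^\infty$ diameter of $S$. Then

$$|P|=|P^*|+|\gamma|/2,\qquad 2(d+1)\le|\gamma|,\qquad |P|\le(d+1)^2,\tag{7}$$

and all loops inside $\gamma$ have smaller diameter. For $|\gamma|\ge4$ put

$$K(\gamma)=t^{|\gamma|-2}e^{(|S|-1)h}\,\frac{Z_+(P^*)}{Z_-(I)}.\tag{8}$$

For anticlockwise loops, exchange sites with dual sites and $h$ with $-h$.

The outermost loops in $Z_-(\Lambda)$ are clockwise, and their sets $P$ partition $\Lambda$. Such a loop has weight $e^{-h}$ if it surrounds a single site. Otherwise its weight, summed over its interior, is $K(\gamma)e^{-h|S|}Z_-(I)$. Iterating, and arguing likewise for $Z_+$, gives

$$Z_\pm(\Lambda)=e^{\pm h|\Lambda|}\sum_{\{\gamma_i\}}\prod_iK(\gamma_i),\tag{9}$$

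where the loops have orientation $\chi=\pm1$ and disjoint supports in $\Lambda$.

We use the Kotecký–Preiss theorem [18] in the following form. Suppose polymers have weights $|K|\le\bar K$ with $\sum_{\gamma'\text{ incompatible with }\gamma}\bar K(\gamma')e^{\alpha(\gamma')}\le\alpha(\gamma)$. Then the logarithm of the partition function is an absolutely convergent sum over clusters. The terms of clusters incompatible with $\gamma$, evaluated with $\bar K$, have absolute sum at most $\alpha(\gamma)$. Applying this to inflated weights gives exponential decay in the cluster size.

Call a loop *small* if it is contractible and $d\le m$, and *large* otherwise.

**Lemma 1.** *For small loops and $|\mathrm{Re}\,h|\le a$, the weight $K$ is analytic and non-zero, and*

$$|K(\gamma)|\le(e^2t)^{|\gamma|/2},\qquad|\partial_h^j\ln K(\gamma)|\le|\gamma|^2\quad(j=1,2).\tag{10}$$

*For $\mathrm{Re}\,h=0$ the bounds hold for all contractible loops.*

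*Proof.* We use induction on $d$. For loops satisfying (10), the cluster expansion of (9) converges. Its terms $\phi(\mathcal C)$, grouped by the total length $\|\mathcal C\|\ge4$ of the loops in the cluster, obey

$$\sum_{\mathcal C\ni x,\ \|\mathcal C\|=n}|\partial_h^j\phi(\mathcal C)|\le(Ct)^{n/2},\qquad j=0,1,2.\tag{11}$$

This applies to both partition functions in (8). They are therefore non-zero and satisfy $|\partial_h^j\ln Z_\pm(\Lambda)|\le2|\Lambda|$ for $j=1,2$. Thus $|\partial_h^j\ln K|\le4|P|$, and (7) gives the second bound in (10).

Let $\psi^<_\pm$ be the bulk terms, per site, of $\ln Z_\pm$ built from loops of diameter less than $d$. Duality gives $\psi^<_+(h)=\psi^<_-(-h)$. Complex conjugation then shows that $\mathrm{Re}\,\psi^<_+=\mathrm{Re}\,\psi^<_-=O(t^2)$ on the imaginary axis. The boundary terms are $O(t^2|\gamma|)$, and $|P^*|-|I|=O(|\gamma|)$. Hence $|K|\le t^{|\gamma|-2}e^{|\gamma|}$ on the axis.

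For small loops $|P|\le m|\gamma|$, so moving off the axis costs at most $e^{4am|\gamma|}=t^{-|\gamma|/6}$. This proves the first bound for $|\gamma|\ge6$. A clockwise loop of length 4 surrounds one open bond and has $K=t^2e^{h}$, which also satisfies (10). ∎

Let $\Phi_\pm(X)$ be the sum of the cluster terms with $\|\mathcal C\|\le m$ whose supports have union $X$. Each such $X$ is connected and has diameter at most $m/2$. Put

$$\psi_\pm(h)=\pm h+\sum_{X\ni0}\frac{\Phi_\pm(X)}{|X|},\qquad B_\pm(\Lambda)=\sum_{X\not\subset\Lambda}\frac{|X\cap\Lambda|}{|X|}\Phi_\pm(X).\tag{12}$$

By (11), the partition function of small loops in a region $\Lambda$ of the torus satisfies

$$\ln Z_\pm^{\rm small}(\Lambda)=|\Lambda|\psi_\pm-B_\pm(\Lambda)+O\big(V(Ct)^{m/2}\big).\tag{13}$$

Moreover

$$\psi_+(h)=\psi_-(-h),\qquad\psi_-(h)=-h+2t^2e^h+O(t^3),\tag{14}$$

and the remainder bound holds for two derivatives. Write $\psi_0=\psi_\pm(0)$ and $\Delta=\psi_+-\psi_-$.

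On the imaginary axis, removing the cutoff $m$ changes $\psi_\pm$ and their derivatives by $O((Ct)^{m/2})=O(e^{-3L})$. The same will hold for $\varepsilon$. These changes cause only negligible errors, so we do not distinguish the two versions of these constants.

Applying the expansion to large free and wired boxes identifies

$$-\beta_0f=\ln q+\psi_0-2\beta_0,\qquad \Delta'(0)=\Delta e\,\frac{u'(0)}{u_0}.\tag{15}$$

The second identity holds because $1+\psi_\pm'(0)$ are the numbers of open bonds per site, and a satisfied bond is open with probability $u'(0)/u_0$.

## 5. The Two-Interface Sector

Fix the family $\Gamma$ of large loops, with total length $|\Gamma|$. Each component of its complement contains a background cluster or dual cluster, and is accordingly ordered or disordered. The empty family is counted twice, once for each phase.

Let $\Lambda_+$ be the dual sites of the ordered components and $\Lambda_-$ the sites of the disordered ones. With $A=|\Lambda_+|$, counting medial edges gives $|\Lambda_-|=V-A-|\Gamma|/2$. A small loop cannot enclose a large one. The remaining loops therefore sum to $Z_+^{\rm small}(\Lambda_+)Z_-^{\rm small}(\Lambda_-)$, and each factor has the form (9).

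Cauchy's formula, with (6), (13) and (15), gives

$$p_L(E):=g_L(E)e^{-\beta_0(E-fV)}=\sum_\Gamma\int\frac{dh}{2\pi i}\,G_A(h)\,U_\Gamma(h),\tag{16}$$

where

$$G_A=e^{V(\psi_-+h-\psi_0)+A\Delta}\Big(\frac{u_0}{u}\Big)^{N}\frac{u'}{u},$$

$$U_\Gamma=q^se^{-|\Gamma|\psi_-/2-B_+-B_-}\prod_{\gamma\in\Gamma}t^{|\gamma|-2}e^{\chi(\gamma)h}\,\big[1+O(V(Ct)^{m/2})\big].$$

Each integrand is analytic and $2\pi i$-periodic. Each may therefore be integrated over one period of any vertical line in $|\mathrm{Re}\,h|\le a$.

We need three estimates. First, on the axis $\mathrm{Re}\,\Delta=0$, and

$$\mathrm{Re}\,\psi_-(i\theta)-\psi_0=-2t^2(1-\cos\theta)+O(t^3\theta^2),\qquad \ln|u_0/u|=t^2(1-\cos\theta)+O(t^4\theta^2).$$

Hence, for $0\le N\le3V/2$ and $|\theta|\le\pi$,

$$|G_A(i\theta)|\le2e^{-ct^2V\theta^2}.\tag{17}$$

Second, $\partial_h\ln G_A=2A-N+O(t^2V)$. If $|2A-N|\ge\eta V/2$, then on the line $\mathrm{Re}\,h=-a\,\mathrm{sgn}(2A-N)$,

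$$|G_A|\le2e^{-a\eta V/4}\le2t^{4L}.\tag{18}$$

Third, $|B_\pm|\le Ct^2|\Gamma|$, and large loops have length at least $2m$. The sum of $t^{-2}8^{-|\gamma|}$ over all large loops thus tends to zero as $L\to\infty$. It follows that, for every $n\ge0$,

$$\sum_{|\Gamma|\ge n}\ \sup_h|U_\Gamma|\le Cq\,(Ct)^n.\tag{19}$$

By (17)–(19), the families with $|\Gamma|>(2+\delta)L$ or $|2A-N|\ge\eta V/2$ are negligible in (16), as is any subset of them. In every remaining family, each phase occupies at least $(1+\eta)V/4-O(L)$ sites.

Such a family cannot consist of contractible loops only. A contractible loop encloses at most $(|\gamma|/4+2)^2$ sites, and there are at most $3/\delta$ large loops. One phase would then occupy at most $(2+\delta)^2V/16+O_q(L)$ sites, which is too few.

Non-contractible loops occur in even number, and a loop with winding numbers $(n_1,n_2)$ has length at least $(|n_1|+|n_2|)L$. So $\Gamma$ consists of exactly two loops, both horizontal or both vertical, each of length at most $(1+\delta)L$. No length is left for a further large loop.

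Call a loop winding once around the cylinder $\mathbb Z_L\times\mathbb Z$, with the ordered phase below it, an *interface*. Let $A(\gamma)$ be the number of dual sites below it, counted relative to the line $y=0$. Let $B(\gamma)$ be the sum of the boundary terms (12) on its two sides. Put

$$w(\gamma;h)=\zeta^{|\gamma|}e^{A(\gamma)\Delta-B(\gamma)},\qquad\zeta=te^{-\psi_-/2},\qquad z(h)=\sum_\gamma w(\gamma;h).\tag{20}$$

The sum runs over $|\gamma|\le(1+\delta)L$ and $0\le A(\gamma)<L$. The second condition selects one vertical translate of each shape. Counting paths gives $|z(h)|\le C_q(Ct)^L\le1$ throughout the strip. All lengths have the parity of $L$, so $z^2$ is periodic.

A slab is specified by its direction (2 choices), its position ($L$ choices), two shapes $\gamma_1,\gamma_2$, one of them reflected, and their integer separation $r$. Its ordered volume is $A=Lr+A(\gamma_1)+A(\gamma_2)$. We keep all such slabs with

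$$r_-=\lceil L/8\rceil\le r<r_+=\lfloor7L/8\rfloor .$$

They include all the remaining families, and the additional ones are negligible.

No set $X$ touches both interfaces, so the boundary terms add. The two winding loops supply the factor $t^{-4}=q$, and $s=0$. The error factor in $U_\Gamma$, integrated on the axis, contributes at most $C_qV(Ct)^{2L+m/2}$, which is negligible. Summing the geometric series in $r$ gives, up to negligible terms,

$$p_L(E)=2qL\int\frac{dh}{2\pi i}\;z(h)^2\,\frac{G_{Lr_+}(h)-G_{Lr_-}(h)}{e^{L\Delta(h)}-1}.\tag{21}$$

By (14), $\Delta'=2+O(t^2)$. Also $\Delta$ is imaginary on the axis and increases by $4\pi i$ per period. The zeros of the denominator in the strip are therefore simple and lie at $h_n=i\theta_n$, where

$$\Delta(h_n)=2\pi in/L,\qquad\theta_n=\frac{\pi n}{L}\,[1+O(t^2)],\qquad-L<n\le L.$$

On the lines $\mathrm{Re}\,h=\pm a$ the denominator has modulus at least $1/2$.

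Take the integral (21) along $\mathrm{Re}\,h=-a$. The $r_+$ term is then negligible by (18). Move the $r_-$ term to $\mathrm{Re}\,h=+a$, where it too is negligible, and collect the residues. Since $G_{Lr_-}(h_n)=G_0(h_n)$, we have proved the following.

**Lemma 2.** *Uniformly in $E\in\mathcal I_L$, and up to a negligible term,*

$$p_L(E)=\sum_{n=-L+1}^{L}T_n(N),\qquad T_n(N)=2q\,\frac{G_0(h_n)\,z(h_n)^2}{\Delta'(h_n)}.\tag{22}$$

For $n\ne0$, estimate (17) supplies only a factor $e^{-ct^2n^2}$, which does not decay with $L$. Bulk fluctuations alone do not make the plateau flat. We must use the roughness of the interface.

## 6. The Partition Function of a Single Interface

**Lemma 3.** *There is a function $\varepsilon$ with the properties stated in Section 3 such that*

$$z(0)=z_L+O(t^Le^{-2L}),\qquad|z(h_n)|\le e^{-L\bar\varepsilon+C|n|}\ \ (n\ne0),\qquad|z(h_1)|\ge c\,e^{-L\bar\varepsilon}.\tag{23}$$

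*Proof.* Put $\varphi=2\pi n/L$. At $h_n$ the area factor in (20) is $e^{i\varphi A(\gamma)}$, which is invariant under vertical translation. We may thus sum over interfaces modulo translation. Dropping the restriction on the length costs $O((Ct)^{(1+\delta)L})=O(t^Le^{-2L})$.

**Decomposition into pieces.** Write $e^{-B(\gamma)}=\prod_X(1+f_X)$, with one factor for each term of (12), and expand the product. The chosen sets $X$ are called *decorations*. The factor $f_X$ vanishes unless $X$ has sites on both sides of $\gamma$, and it depends only on the part of $\gamma$ in the columns spanned by $X$.

By (11), there are translation-invariant majorants $\bar f_X$ of $|f_X|$ and $|\partial_hf_X|$ on the axis, independent of $\gamma$ and $m$. For every fixed $b\ge1$ and small enough $t$ they satisfy

$$\sum_{X\ni x}\bar f_X\,b^{|X|}\le C_bt^2 .$$

A vertical line through dual sites is a *cut* if $\gamma$ crosses it exactly once and it misses the convex hull of every decoration. The cuts divide the decorated interface into *pieces*. Different pieces use disjoint sets of medial edges, so they can be concatenated freely and their weights multiply.

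A piece $\xi$ has width $\ell$, length $\ell+\nu$, height increment $H$ with $|H|\le\nu$, and total decoration size $D=\sum|X|$. Each of its $\ell-1$ inner lines is crossed at least three times or is blocked by a decoration. Therefore

$$\ell-1\le\nu/2+D.\tag{24}$$

There are exactly three undecorated pieces with $\nu\le1$. All have width one: the flat piece, a step up and a step down.

Let $\bar v(\xi)=(2t)^\nu\prod_X\bar f_X$. For every fixed $b$, summing over pieces with a given starting point,

$$\sum_{\xi\ \text{not one of these three}}\bar v(\xi)\,b^{\ell+\nu+D}\le C_bt^2.\tag{25}$$

To see this, multiply each term by $(16b)^{1+\nu/2+D-\ell}$, which is at least 1 by (24). There are at most $4^{\ell+\nu}$ paths with given $\ell$ and $\nu$. The sum over non-empty families of decorations is at most $e^{C_bt^2(\ell+\nu)}-1\le C_bt^22^{\ell+\nu}$. The sums over $\ell$ and $\nu$ are then convergent geometric series, and undecorated terms have $\nu\ge2$.

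Decorated interfaces with no cut satisfy $L\le\nu/2+D$. The same argument bounds their total weight by $O(t^Le^{-2L})$. From now on $b$ is a large absolute constant.

**The area phase.** Suppose piece $i$ starts at horizontal position $j_i$ and ends at height $y_{i+1}$. Its inner lines and its right cut contribute $\ell_iy_{i+1}+\alpha(\xi_i)$ to $A(\gamma)$, where $\alpha$ depends only on the piece. We have $|\alpha|\le C\ell(\nu+1)$, and $\alpha=0$ for width one. Since $\sum_iH_i=0$, summation by parts gives

$$A(\gamma)\equiv\sum_i[\alpha(\xi_i)-j_iH_i]\pmod L.$$

Impose $\sum_iH_i=0$ by a Fourier integral. Then

$$z(h_n)=\zeta^L\int_{-\pi}^{\pi}\frac{dk}{2\pi}\,\Xi_n(k)+O(t^Le^{-2L}).\tag{26}$$

Here $\Xi_n(k)$ is the partition function of non-overlapping pieces on the ring $\mathbb Z_L$, with the undecorated flat piece as vacuum. A piece starting at $j$ has activity

$$v_n(\xi)\,e^{i(k-\varphi j)H},\qquad v_n(\xi)=\zeta^\nu e^{i\varphi\alpha}\prod_Xf_X,\qquad|v_n|\le\bar v.$$

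This is well defined on the ring because $\varphi L\in2\pi\mathbb Z$.

**Cluster expansion on the ring.** By (25), the Kotecký–Preiss theorem applies to this gas. Let $\Pi(k)$ be the pressure of the same gas on $\mathbb Z$ for $n=0$, with the cutoff $m$ removed, and define

$$\varepsilon(k)=-\ln\zeta(0)-\Pi(k).\tag{27}$$

The expansion converges for $|\mathrm{Im}\,k|\le1$. The two steps contribute $2\zeta(0)\cos k$ to $\Pi$, and all other clusters contribute $O(t^2)$. This proves (2). Reflection symmetry makes $\varepsilon$ even and real. By (2) and Cauchy's estimates, its only minimum on the circle is at $k=0$ and is non-degenerate.

Clusters of total width at least $L$ contribute $O(Le^{-3L})$ to $\ln\Xi_n$. Every other cluster has a leftmost position $j$. In such a cluster, replace each activity by $v_0(\xi)e^{i(k-\varphi j)H}$.

Because $|\theta_n|\le|\varphi|$, this changes the cluster's term by at most $|\varphi|$ times its majorant times a polynomial in its total size $\sum(\ell+\nu+D)$. The exponential weights in (25) absorb the polynomial. Summing over $j$ gives

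$$\ln\Xi_n(k)=\sum_{j=1}^{L}\Pi(k-\varphi j)+O(|n|)+O(Le^{-3L}).\tag{28}$$

For $n=0$, equations (26)–(28) give the first statement of (23).

For $n\ne0$, the argument $k-\varphi j$ runs through $|n|$ complete periods. Comparing the sum with an integral gives $L\int_{-\pi}^{\pi}\Pi\,dk/2\pi+O(|n|)$. Also $|\zeta(h_n)|^L=\zeta(0)^Le^{O(|n|)}$. Thus, uniformly in real $k$,

$$|\zeta^L\,\Xi_n(k)|=e^{-L\bar\varepsilon+O(|n|)}.\tag{29}$$

This proves the second statement.

Finally, rotating the ring by one unit shows that $\Xi_1(k+2\pi/L)=\Xi_1(k)$. Only total height increments divisible by $L$ therefore survive in $\Xi_1$. The non-zero ones require $\sum\nu\ge L$, and by (25) they contribute at most $b^{-L}e^{C_btL}\le e^{-3L}$. So the integral in (26) equals $\Xi_1(0)+O(e^{-3L})$, and (29) gives the last statement. ∎

The first statement of (23) justifies calling $\sigma$ the interface tension. It is the exponential decay rate of the total weight of an interface, relative to the bulk.

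## 7. Microcanonical Results

**Proof of the Theorem.** We have $G_0(0)=u'(0)/u_0$. By (15), (22) and (23),

$$T_0=\frac{2q}{\Delta e}\,z_L^2$$

up to a negligible term. Laplace's method shows that this is of exact order $L^{-1}e^{-2\sigma L}$.

For $n\ne0$, (17) and (23) give, throughout the window,

$$|T_n(N)|\le C_q\,e^{-2L\bar\varepsilon}\,e^{C|n|-ct^2n^2}.\tag{30}$$

The last factor is summable over $n$. Since $e^{-2L\bar\varepsilon}=t^{2L}e^{O(t^2L)}$, all negligible terms are much smaller than $e^{-2L\bar\varepsilon}$. This proves the upper bound in (5).

For the lower bound, the expansions preceding (17) give $|G_0(h_1)|\ge c$. Hence $|T_1(N)|\ge c_qe^{-2L\bar\varepsilon}$. It remains to exclude cancellation between different $n$.

We have $T_n(N+j)=T_n(N)\rho_n^{\,j}$ with $\rho_n=u_0/u(h_n)$. For fixed $n$, (15) gives

$$\ln\rho_n=-\frac{2\pi in}{L\,\Delta e}+O_q(L^{-2}).$$

Take $N=V$ and $M=\lfloor L\,\Delta e\rfloor$. For each fixed $n$,

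$$\frac1M\sum_{j=0}^{M-1}e^{2\pi ij/(L\Delta e)}\,T_n(N+j)=T_n(N)\,[\delta_{n1}+o(1)].$$

By (30) and dominated convergence, the same average of $\sum_{n\ne0}T_n$ equals $T_1(N)+o(e^{-2L\bar\varepsilon})$. At one of these $M$ energies, therefore, $|p_L-T_0|\ge c_qe^{-2L\bar\varepsilon}$. Dividing by $T_0$ completes the proof. ∎

The proof also identifies the remainder. It is a ripple of period $L\,\Delta e$, the energy needed to move an interface by one row.

**The transition point.** If $E$ and $E+1$ lie in $\mathcal I_L$, then (4) and (5) give

$$\beta^{(L)}(E):=\ln\frac{g_L(E+1)}{g_L(E)}=\beta_0+O_q(Le^{-\mu L}).\tag{31}$$

The flat section seen in [2] thus has no correction in any power of $1/L$. Unlike the ratio-of-weights criterion [7], this determination uses neither the peaks nor the number of ordered phases.

**The height of the plateau.** At $h=0$, (13) and (19) show that the canonical partition function is $(q+1)e^{-\beta_0fV}[1+O_q(e^{-L})]$. For $E\in\mathcal I_L$, the canonical probability at $\beta_0$ is therefore

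$$P_L(E)=\frac{2q}{(q+1)\,\Delta e}\,z_L^2\,\big[1+O_q(Le^{-\mu L})\big].\tag{32}$$

Laplace's method gives a complete asymptotic series for $z_L$, beginning with

$$z_L=\sqrt{\frac{\kappa}{2\pi L}}\;e^{-\sigma L}\Big[1-\frac{\kappa^2\varepsilon^{(4)}(0)}{8L}+O_q(L^{-2})\Big].\tag{33}$$

The leading term reproduces Wiese's form (1). All power-law corrections to it are contained in the single integral (3). In particular, measuring $\ln(LP_L)$ at sizes $L,2L,\dots,jL$, with $j\ge2$, and eliminating the first $j-1$ terms of the series determines $\sigma$ with error $O_{q,j}(L^{-j})$.

**The $1/L$ extrapolation.** Let $E_v$ be the integer nearest to $Ve_v$. Let $c_v=2t^2+O(t^3)$ be the energy variance per site of the disordered phase.

Formula (16) also applies at $E_v$. There the non-empty families are exponentially small by (17) and (19), and so is the ordered empty family by (18). What remains is $\int G_0(i\theta)\,d\theta/2\pi$. Substitute $\theta=\theta'/L$, expand $\ln G_0$ to second order, and use (17) for dominated convergence. This gives

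$$P_L(E_v)=\frac{1+o(1)}{(q+1)\sqrt{2\pi c_vV}} .$$

Combining with (32) and (33), for $E\in\mathcal I_L$,

$$\frac1{2L}\ln\frac{P_L(E_v)}{P_L(E)}=\sigma+\frac1{2L}\ln\left[\frac{\Delta e}{q\kappa}\sqrt{\frac{\pi}{2c_v}}\right]+o(1/L).\tag{34}$$

This proves, at large $q$, the extrapolation law used in [2] for the barrier measured from the disordered phase, and it gives the coefficient. There is no term $\ln L/L$.

**An estimator without extrapolation.** This last consequence uses one external input, which we do not prove. The curve $x=\varepsilon(iy)$ is an arc of the equilibrium crystal shape. Fujimoto [19] obtained that shape by transfer-matrix methods. For isotropic couplings and in our units it is $\cosh x+\cosh y=1+\cosh\sigma$, with $\sigma$ given by the formula of Borgs and Janke [20]. Equivalently,

$$\cosh\varepsilon(k)=\cosh\sigma+1-\cos k,\tag{35}$$

which is consistent with (2).

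Granting (35), every factor in (4) is explicit, $\kappa=\sinh\sigma$, and $z_L=J_L(\sigma)$ with

$$J_L(s)=\int_{-\pi}^{\pi}\frac{dk}{2\pi}\exp\big[-L\,\mathrm{arcosh}(\cosh s+1-\cos k)\big].$$

Define $\hat\sigma_L$ from one histogram value $E\in\mathcal I_L$ at one size by

$$J_L(\hat\sigma_L)^2=\frac{(q+1)\,\Delta e}{2q}\,P_L(E).$$

The function $J_L$ is strictly decreasing, and $-\partial_s\ln J_L\ge c_qL$ near $s=\sigma$. Hence (32) implies

$$\hat\sigma_L=\sigma+O_q(e^{-\mu L}).\tag{36}$$

## 8. Conclusions

For large $q$, the density of states of the two-dimensional Potts model in the slab regime is given by (4), with a remainder whose order is known exactly. The microcanonical method of [2] therefore determines the transition point and the interface partition function with exponentially small systematic errors. The $1/L$ drift of the usual tension estimator is the computable term in (34). Given Fujimoto's crystal shape, it can be removed to all orders.

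Two limitations remain. First, we have not evaluated $q_0$, and the proof does not cover the value $q=30$ simulated in [2]. We expect (4) to hold for all $q>4$ in the appropriate slab window, although other exponentially small terms may then exceed the ripple. This is a conjecture. Second, the theorem does not concern droplets or bubbles, for which the finite-size effects have been discussed in [21].
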